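\documentclass[reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath, amssymb, array, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hg}{Hg}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{prob*}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[CM types of maximal rank]{CM types of maximal rank and \\ a theorem of Schappacher}
\author{Claude}
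\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a CM field of degree $2g$. A CM type on $K$ is nondegenerate if its rank takes the largest possible value $g+1$. Schappacher determined in 1977 which CM fields have a primitive type, but a primitive type can be far from nondegenerate. In this paper we solve the existence problem for nondegenerate types: $K$ has one unless it is Galois over $\Q$ with group $C_2 \times C_2$ or $D_8$. We use this to determine the possible dimensions and endomorphism algebras of the simple complex abelian varieties with no exceptional Hodge classes on any power. We also construct ordinary abelian varieties over finite fields with maximal angle rank and prescribed endomorphism field.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $K$ be a CM field of degree $2g$, let $\Omega$ be the set of embeddings of $K$ in $\C$ and let $G$ be the Galois group of the normal closure of $K$ over $\Q$. A \emph{CM type} on $K$ is a subset $\Phi$ of $\Omega$ containing exactly one embedding from each complex conjugate pair. Following Kubota \cite{Kub}, the \emph{rank} of $\Phi$ is the dimension of the rational vector space spanned by the characteristic functions of the sets $x\Phi$ with $x \in G$. The rank is at most $g+1$, and $\Phi$ is \emph{nondegenerate} if equality holds. We are concerned with the following basic question.

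\begin{prob*}
Which CM fields have a nondegenerate CM type?
\end{prob*}

Some fields have none. For instance, if $K$ is biquadratic then each of its four CM types comes from an imaginary quadratic subfield and has rank $2$.

The interest of the problem lies in the theory of complex multiplication. Let $A$ be a complex abelian variety of type $(K,\Phi)$. Then $A$ is simple if and only if $\Phi$ is \emph{primitive}, which means that it is not induced from a proper CM subfield, and the rank of $\Phi$ is the dimension of the Mumford--Tate group of $A$. An abelian variety is said to be \emph{stably nondegenerate} if the ring of Hodge classes on each of its powers is generated by divisor classes. In these terms, $\Phi$ is nondegenerate if and only if $A$ is simple and stably nondegenerate. The rank also governs the degrees of the division fields of $A$ (see \cite{Rib}). Gordon's survey \cite{Gor} gives an account of these connections.

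The corresponding question for primitive types was answered by Schappacher \cite{Sch}, who showed that $K$ has a primitive type unless it is Galois with group $C_2 \times C_2$ or $D_8$. However, primitivity is much weaker than nondegeneracy. The first primitive degenerate type was found by Mumford (see \cite{Poh}), and Dodson \cite{Dod} constructed examples for every composite $g$. Our main theorem shows that the stronger condition produces no further exceptions.

\begin{theorem}\label{t:main}
Let $K$ be a CM field of degree $2g$. Then exactly one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $K$ has a nondegenerate CM type.
\item[{\rm (ii)}] $K/\Q$ is a Galois extension and its Galois group appears in Table \ref{tab:main}.
\end{itemize}
\end{theorem}

\begin{table}[h]
\[
\begin{array}{clcl} \hline
g & \Gal(K/\Q) & \mbox{Rank of every type} & \mbox{Every type is induced from} \\ \hline
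2 & C_2 \times C_2 & 2 & \mbox{an imaginary quadratic field} \\
4 & D_8 & 3 & \mbox{a non-Galois quartic CM field} \\ \hline
\end{array}
\]
\caption{The CM fields with no nondegenerate type}
\label{tab:main}
\end{table}

We will refer to the fields in part (ii) as \emph{exceptional}. Our proof does not use Schappacher's theorem, and the last column of the table allows us to recover it in the following stronger form.

\begin{corol}\label{c:prim}
A CM field has a nondegenerate type if and only if it has a primitive type.
\end{corol}

Theorem \ref{t:main} is the main ingredient in a result for arbitrary endomorphism algebras. Let $D$ be a finite dimensional division algebra over $\Q$ that admits a positive involution, let $K$ be its centre and write $[D:K]=d^2$. In Albert's classification, $D$ is a totally real field (type I), a totally indefinite or totally definite quaternion algebra over such a field (types II and III), or a division algebra whose centre is a CM field (type IV). If $D$ is the endomorphism algebra $\End^0(A)$ of a complex abelian variety $A$ of dimension $g$, then $m = 2g/[D:\Q]$ is an integer, and $m$ is even if $D$ has type I. We say that $(D,g)$ is \emph{admissible} if these two conditions hold.

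\begin{theorem}\label{t:albert}
Let $(D,g)$ be admissible. Then there is a stably nondegenerate complex abelian variety $A$ of dimension $g$ with $\End^0(A) \cong D$ if and only if none of the following holds:
\begin{itemize}
\item[{\rm (i)}] $D$ has type {\rm III}.
\item[{\rm (ii)}] $K$ is imaginary quadratic and $md=2$.
\item[{\rm (iii)}] $K$ is an exceptional CM field and $md=1$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:albert}
We make two observations about Theorem \ref{t:albert}.
\begin{itemize}
\item[{\rm (a)}] In cases (ii) and (iii) there is no complex abelian variety of dimension $g$ with endomorphism algebra $D$ at all, by the theorems of Shimura \cite{Shi} and Schappacher \cite{Sch}, respectively. So outside type III, every pair $(D,g)$ that is realised by a simple abelian variety is also realised by a stably nondegenerate one. The obstruction in type III is due to Murty \cite{Mur}, and the statement for types I and II is well known. The new content is in type IV.
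\item[{\rm (b)}] A proof of the Hodge conjecture for CM abelian varieties has recently been announced in \cite{OAI}. That work concerns the algebraicity of exceptional Hodge classes, whereas we ask when they can be avoided, and we do not use it.
\end{itemize}
\end{remk}

There is also a consequence over finite fields. If $A$ is an abelian variety of dimension $g$ over $\mathbb{F}_q$, then its \emph{angle rank} is the rank of the multiplicative group generated by the numbers $\pi/\bar{\pi}$, where $\pi$ runs over the eigenvalues of Frobenius. It is at most $g$, and if it equals $g$ then the Tate classes on every power of $A$ are generated by divisor classes (see \cite{DKZ}).

\begin{corol}\label{c:finite}
Let $K$ be a CM field of degree $2g$ that is not exceptional, and let $p$ be a prime that splits completely in $K$. Then there is an ordinary, absolutely simple abelian variety of dimension $g$ over a finite field of characteristic $p$ with endomorphism algebra $K$ and angle rank $g$.
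\end{corol}

As far as we are aware, the problem above has previously been answered only for restricted families of fields. In several of these, every primitive type is nondegenerate and so the answer follows from Schappacher's theorem. This is the case if $g \leqs 3$ (see \cite{Rib}), if $g$ is a prime (see \cite{Yan}), and if $g$ is odd and the maximal real subfield of $K$ has Galois group $A_g$ or $S_g$ (see \cite{Gor}). Further conditions on $G$ that force maximal rank are given in \cite{DKZ}. For abelian fields the rank can be computed from character sums \cite{Kub, Rib, Schm}, and we make no claim of novelty in this case. For example, hyperelliptic Jacobians provide nondegenerate types on the cyclotomic fields of odd prime power conductor \cite{GGL, Kub}. For more general fields the literature supplies lower bounds on the rank of a primitive type, such as Ribet's bound $2+\log_2 g$ in \cite{Rib} and the bounds of Mai \cite{Mai} for Galois fields, together with constructions of degenerate types \cite{Dod, Kid}.

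To prove Theorem \ref{t:main} we pass to permutation groups, as in \cite{Dod}. The group $G$ acts on $\Q^g$ by signed permutation matrices, and we have to find a vector with entries $\pm 1$ whose orbit spans the space. A first moment argument of the kind that produces primitive types does not suffice. Indeed, suppose $G$ is an elementary abelian $2$-group and $g \geqs 2$. Then a random type is imprimitive with probability at most $(2g-2)2^{-g/2}$, but the expected number of odd characters of $G$ whose sum over the type vanishes is $g\binom{g}{g/2}2^{-g}$, which tends to infinity.

Instead, we start from a type with a great deal of symmetry and change a single sign. Given a type that is induced from a subfield of index at least $3$, and chosen suitably, an integrality argument shows that the new type is nondegenerate. A second version of this idea starts from a type that is invariant under a subgroup of $G$. Both are set out in Section \ref{s:prel}, and in Section \ref{s:odd} we see that one of them applies whenever $G$ is not a $2$-group. The $2$-groups are treated in Sections \ref{s:noncyc} and \ref{s:cyc}, according to the structure of the centre. Theorem \ref{t:albert} and Corollary \ref{c:finite} are proved in Section \ref{s:ab}.

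\vspace{2mm}

\noindent \textbf{Notation.} Groups act on the left and $G_\omega$ is the stabiliser in $G$ of a point $\omega$. We write $C_n$ and $D_n$ for the cyclic and dihedral groups of order $n$, and a \emph{four-group} is a group isomorphic to $C_2 \times C_2$. A group is \emph{semiregular} on a set if no nontrivial element fixes a point. For a vector $f$ in a $\Q G$-module, $\Q Gf$ is the submodule generated by $f$.

\section{Preliminaries}\label{s:prel}

Here we restate Theorem \ref{t:main} as a result on permutation groups and we give the constructions on which its proof is based.

\subsection{Types and permutation modules}\label{ss:types}

\begin{defn}\label{d:triple}
A \emph{CM triple} $(G,\Omega,c)$ consists of a finite group $G$, a transitive $G$-set $\Omega$ and a central involution $c \in G$ with no fixed points on $\Omega$. It is \emph{faithful} if $G$ acts faithfully on $\Omega$.
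\end{defn}

Let $(G,\Omega,c)$ be a CM triple, not necessarily faithful. Throughout the paper we fix a point $\alpha \in \Omega$ and set $H = G_\alpha$. Let
\[
M = M(\Omega) = \{ f : \Omega \to \Q \,:\, f(c\omega) = -f(\omega) \mbox{ for all } \omega \in \Omega\}.
\]
This is a $\Q G$-module of dimension $|\Omega|/2$, where $(xf)(\omega) = f(x^{-1}\omega)$, and $c$ acts on it as $-1$. For $\omega \in \Omega$, let $e_\omega \in M$ be the function with value $1$ at $\omega$, value $-1$ at $c\omega$ and value $0$ elsewhere. Then $xe_\omega = e_{x\omega}$ and $e_{c\omega} = -e_\omega$. If $\omega$ runs over a set of representatives of the $\la c \ra$-orbits, then the $e_\omega$ form an orthonormal basis of $M$ for the $G$-invariant inner product $(f,f') = \frac{1}{2}\sum_\omega f(\omega)f'(\omega)$.

A \emph{type} on $\Omega$ is an element $f \in M$ with values in $\{\pm 1\}$, and it is \emph{nondegenerate} if $\Q Gf = M$. By transitivity, this holds as soon as $\Q Gf$ contains one of the $e_\omega$. Note that if $u$ is a type with $u(\alpha)=1$, then $u-2e_\alpha$ is also a type.

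Suppose $H \leqs J \leqs G$ and $c \notin J$. Then $(G,G/J,c)$ is a CM triple, and composition with the map $\Omega \to G/J$, $x\alpha \mapsto xJ$, is an injective homomorphism of $\Q G$-modules
\[
\iota : M(G/J) \to M(\Omega)
\]
that sends types to types. We say that the types in its image are \emph{induced from $G/J$}. If $J \ne H$ then $\iota$ is not surjective, so these types are degenerate.

Now let $K$ be a CM field with normal closure $E \subset \C$, and define $\Omega$ and $G = \Gal(E/\Q)$ as in Section \ref{s:intro}. If $c \in G$ is complex conjugation, then $(G,\Omega,c)$ is a faithful CM triple. The CM subfields of $K$ correspond to the subgroups $J$ as above. A CM type $\Phi$ with characteristic function $1_\Phi$ corresponds to the type $f = 1_\Phi - c1_\Phi$, and the two meanings of induction agree. Since $1_\Phi + c1_\Phi$ is constant, the rank of $\Phi$ is $1+\dim \Q Gf$. Therefore Theorem \ref{t:main} is a consequence of the following result.

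\begin{thm}\label{t:group}
A faithful CM triple $(G,\Omega,c)$ has no nondegenerate type if and only if $G$ is regular on $\Omega$ and isomorphic to $C_2 \times C_2$ or $D_8$.
\end{thm}

We will often verify nondegeneracy by means of an endomorphism of $M$. For $f \in M$, set $f^H = |H|^{-1}\sum_{h \in H}hf$ and define a linear map $T_f : M \to M$ by
\begin{equation}\label{e:T}
T_f(e_{x\alpha}) = xf^H \qquad (x \in G).
\end{equation}
This is well defined because $H$ fixes $f^H$ and $cf^H = -f^H$. The map $T_f$ commutes with $G$ and depends linearly on $f$, and $T_{e_\alpha}$ is the identity. Its image is contained in $\Q Gf$, which gives the following criterion.

\begin{lem}\label{l:T}
If $f$ is a type and $T_f$ is invertible, then $f$ is nondegenerate.
\end{lem}

\subsection{Three constructions}\label{ss:con}

In the next three lemmas, $(G,\Omega,c)$ is an arbitrary CM triple.

\begin{lem}\label{l:block}
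Suppose there is a subgroup $J$ with $H \leqs J \leqs G$, $c \notin J$ and $|J:H| \geqs 3$. Then there is a nondegenerate type on $\Omega$.
\end{lem}

\begin{proof}
Set $k = |J:H|$ and $\Sigma = G/J$, and let $\beta \in \Sigma$ be the trivial coset. The involution $c$ permutes the $J$-orbits on $\Sigma$, and it moves the orbit $\{\beta\}$. So we can choose a type $\varphi$ on $\Sigma$ such that $\varphi(\beta)=1$ and $\varphi$ is constant on every $J$-orbit $\Delta$ with $c\Delta \ne \Delta$. The average $\varphi^J$ agrees with $\varphi$ on these orbits. It vanishes on the remaining orbits, since $\varphi$ sums to zero over any $c$-invariant set. Thus $\varphi^J$ takes integer values. If we define $T_\varphi$ on $M(\Sigma)$ as in \eqref{e:T}, with $(\beta,J)$ in place of $(\alpha,H)$, it follows that $T_\varphi$ is given by an integer matrix. In particular, its eigenvalues are algebraic integers.

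Set $u = \iota(\varphi)$, so $u$ is a type on $\Omega$ with $u(\alpha)=1$. Let $x_1, \ldots, x_k$ represent the left cosets of $H$ in $J$. Then $\iota(e_\beta) = \sum_i e_{x_i\alpha}$ and thus
\[
T_u(\iota(e_\beta)) = \sum_{i=1}^k x_iu^H = k\,\iota(\varphi^J) = k\,\iota(T_\varphi(e_\beta)).
\]
Since $e_\beta$ generates $M(\Sigma)$, we have $T_u\iota = k\,\iota T_\varphi$. In addition, the image of $T_u$ lies in $\Q Gu \subseteq \iota(M(\Sigma))$. Hence every nonzero complex eigenvalue of $T_u$ has the form $k\lambda$, where $\lambda$ is an eigenvalue of $T_\varphi$. As $2/k$ is not an algebraic integer, $2$ is not an eigenvalue of $T_u$.

Finally, $f = u-2e_\alpha$ is a type and $T_f = T_u-2$ is invertible, so $f$ is nondegenerate by Lemma \ref{l:T}.
\end{proof}

\begin{lem}\label{l:gen}
Suppose $L$ is a subgroup of $G$ such that $c \in \la H,L\ra$ and no $L$-orbit on $\Omega$ is $c$-invariant. Then there is a nondegenerate type on $\Omega$.
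\end{lem}

\begin{proof}
The $L$-orbits are interchanged in pairs by $c$, so there is an $L$-invariant type $u$ with $u(\alpha)=1$. Set $f = u-2e_\alpha$. For $x \in L$ we have
\[
2(xe_\alpha-e_\alpha) = f-xf \in \Q Gf,
\]
so the image of $e_\alpha$ in $M/\Q Gf$ is fixed by $L$. It is also fixed by $H$, and therefore by $c$. But $c$ acts as $-1$, so this image is zero and $f$ is nondegenerate.
\end{proof}

The third construction relies on the fact that $1+S$ is invertible for every real skew-symmetric matrix $S$, a device that is familiar from the study of tournaments and skew Hadamard matrices.

\begin{lem}\label{l:skew}
Suppose $G$ is a $2$-group and every subgroup of $G$ properly containing $H$ contains $c$. Then there is a nondegenerate type on $\Omega$.
\end{lem}

\begin{proof}
Set $W = N_G(H)/H$ and let $\bar{c}$ be the image of $c$ in $W$. The hypothesis implies that $\bar{c}$ is the only involution in $W$. So if $w \in W \setminus \la \bar{c} \ra$, then either $w^{-1} = \bar{c}w$, or the four elements $w$, $\bar{c}w$, $w^{-1}$, $\bar{c}w^{-1}$ are distinct. It follows that there is a function $\theta : W \to \{\pm 1\}$ such that $\theta(1)=1$, $\theta(\bar{c}w) = -\theta(w)$ for all $w \in W$, and
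\begin{equation}\label{e:theta}
\theta(w^{-1}) = -\theta(w) \quad \mbox{for all } w \in W \setminus \la \bar{c} \ra.
\end{equation}

The map $w \mapsto w\alpha$ is a bijection from $W$ to the set of fixed points of $H$, and we put $f(w\alpha) = \theta(w)$. Every other $H$-orbit has even length. Hence we can extend $f$ to a type on $\Omega$ that sums to zero over each of these orbits (for a $c$-invariant orbit this condition is automatic). Then
\[
f^H = \frac{1}{2}\sum_{w \in W}\theta(w)e_{w\alpha}.
\]
For $w \in W$, let $R_w$ be the linear map on $M$ given by $e_{x\alpha} \mapsto e_{xw\alpha}$. This is an orthogonal map with inverse $R_{w^{-1}}$, and we have $R_1 = 1$ and $R_{\bar{c}} = -1$. Therefore
\[
T_f = 1+S, \qquad S = \frac{1}{2}\sum_{w \notin \la \bar{c} \ra}\theta(w)R_w,
\]
and $S$ is skew-symmetric by \eqref{e:theta}. Thus $(T_fv,v) = (v,v)$ for all $v \in M$, so $T_f$ is invertible and Lemma \ref{l:T} applies.
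\end{proof}

\subsection{Regular actions}\label{ss:reg}

Assume $H=1$ and identify $\Omega$ with $G$. Sending $e_x$ to the image of $x$ identifies $M$ with the left regular module of the algebra
\[
\Lambda = \Q G/(1+c).
\]
An element of $M$ generates $M$ if and only if it is a unit of $\Lambda$.

We will need an explicit description of $\Lambda$ when $G$ is a dihedral or semidihedral $2$-group of order $4r \geqs 8$. Write $G = \la a,\tau\ra$, where $a$ has order $2r$ and $\tau$ is an involution outside $\la a \ra$. Then $c = a^r$, and $\tau a\tau$ is equal to $a^{-1}$ in the dihedral case and $ca^{-1}$ in the semidihedral case. Since $X^r+1$ is irreducible over $\Q$, the image $\zeta$ of $a$ generates a subfield $F = \Q(\zeta)$ of $\Lambda$, in which $\zeta$ is a primitive $2r$-th root of unity. We have
\[
\Lambda = F \oplus F\tau, \qquad \tau y = y'\tau \quad (y \in F),
\]
where $y \mapsto y'$ is the automorphism of $F$ with $\zeta' = \zeta^{-1}$ or $\zeta' = -\zeta^{-1}$ in the respective cases. The types are the elements $y_1+y_2\tau$ with $y_1$ and $y_2$ in the set
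\[
Y = \{\pm 1 \pm \zeta \pm \cdots \pm \zeta^{r-1}\}.
\]
For $\lambda \in F$ we have $(1+\lambda\tau)(1-\lambda\tau) = 1-\lambda\lambda'$, and thus
\begin{equation}\label{e:unit}
\mbox{$y(1+\lambda\tau)$ is a unit of $\Lambda$ if $y \in F^\times$ and $\lambda\lambda' \ne 1$.}
\end{equation}

\begin{lem}\label{l:exc}
Suppose $G$ is regular and isomorphic to $C_2 \times C_2$ or $D_8$, and let $f$ be a type. Then $f$ is induced from $G/\la t \ra$ for some involution $t \ne c$, and $\dim \Q Gf = |G|/4$.
\end{lem}

\begin{proof}
If $G = C_2 \times C_2$, then $f = \pm(1+t)$ for one of the two involutions $t \ne c$. Now assume $G = D_8$, so $r=2$ and $f = y_1(1+\lambda\tau)$, where $y_1,y_2 \in \{\pm 1 \pm \zeta\}$ and $\lambda = y_2/y_1$. Here $\lambda$ is a power of $\zeta$, so $\lambda\tau$ is the image of a noncentral involution $t \in G$.

In both cases, $f$ is the product of a unit and $1+t$. Hence $ft=f$, which means that $f$ is constant on the cosets $x\la t \ra$. Moreover, $\Lambda f = \Lambda(1+t) = \iota(M(G/\la t \ra))$ has dimension $|G|/4$.
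\end{proof}

This establishes one implication in Theorem \ref{t:group}, and it justifies the entries in Table \ref{tab:main}.

\section{Groups with an element of odd prime order}\label{s:odd}

We begin the proof of the other implication by reducing it to $2$-groups.

\begin{prop}\label{p:odd}
Let $(G,\Omega,c)$ be a faithful CM triple and assume $G$ is not a $2$-group. Then there is a nondegenerate type on $\Omega$.
\end{prop}

\begin{proof}
Let $L$ be a subgroup of odd prime order. Since $G$ is faithful and transitive, we may replace $L$ by a conjugate and assume that it does not fix $\alpha$. Set $J = \la H,L\ra$. Every $L$-orbit has odd length, so none of them is $c$-invariant. If $c \in J$, then the result follows from Lemma \ref{l:gen}. If $c \notin J$, then it follows from Lemma \ref{l:block}, because $|J:H| = |J\alpha| \geqs |L\alpha| \geqs 3$.
\end{proof}

\section{\texorpdfstring{$2$}{2}-groups with noncyclic centre}\label{s:noncyc}

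Our next goal is Theorem \ref{t:group} for the $2$-groups containing a central four-group. We do not assume faithfulness in the first result, since we will apply it to a possibly unfaithful action in Section \ref{s:cyc}.

\begin{lem}\label{l:central}
Let $(G,\Omega,c)$ be a CM triple, where $G$ is a $2$-group and $|\Omega|>4$. Suppose $V = \la z,c\ra$ is a central four-subgroup of $G$ that is semiregular on $\Omega$. Then there is a nondegenerate type on $\Omega$.
\end{lem}

\begin{proof}
By Lemma \ref{l:block}, and the conjugacy of the point stabilisers, we may assume that
\begin{equation}\label{e:max}
\mbox{if $\omega \in \Omega$, $G_\omega \leqs J \leqs G$ and $|J:G_\omega|>2$, then $c \in J$.}
\end{equation}
Since $|G:HV| = |\Omega|/4>1$, there is a subgroup $G_0$ of index $2$ in $G$ containing $HV$. It is normal, so it contains every point stabiliser, and it has two orbits $\Omega_1$ and $\Omega_2$.

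Set $z_1 = z$ and $z_2 = cz$, and let $\Sigma_i$ be the set of $\la z_i\ra$-orbits on $\Omega_i$. As $V$ is semiregular, $c$ has no fixed points on $\Sigma_i$ and thus $(G_0,\Sigma_i,c)$ is a CM triple. Its point stabilisers have the form $G_\omega\la z_i\ra$ with $\omega \in \Omega_i$, and $|G_\omega\la z_i\ra : G_\omega|=2$. So \eqref{e:max} shows that Lemma \ref{l:skew} applies to this triple, and we obtain a type $\varphi_i$ on $\Sigma_i$ with $\Q G_0\varphi_i = M(\Sigma_i)$.

Let $f_i \in M$ be the function obtained by pulling $\varphi_i$ back to $\Omega_i$ and extending by zero. Then $f = f_1+f_2$ is a type on $\Omega$. Since $zf_1 = f_1$ and $zf_2 = -f_2$, both $f_1$ and $f_2$ lie in $\Q Gf$. By the choice of $\varphi_i$, it follows that $\Q Gf$ contains $(1+z_i)e_\omega$ for all $\omega \in \Omega_i$. But $z_i$ is central and $G$ is transitive, so the same is true for all $\omega \in \Omega$. In particular, $\Q Gf$ contains
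\[
(1+z)e_\alpha+(1+cz)e_\alpha = 2e_\alpha
\]
and thus $f$ is nondegenerate.
\end{proof}

\begin{prop}\label{p:noncyc}
Let $(G,\Omega,c)$ be a faithful CM triple, where $G$ is a $2$-group with noncyclic centre. Then either there is a nondegenerate type on $\Omega$, or $G = C_2 \times C_2$ is regular.
\end{prop}

\begin{proof}
Let $V$ be a central four-subgroup containing $c$. A central subgroup of a faithful transitive group is semiregular, so Lemma \ref{l:central} applies unless $|\Omega|=4$. In that case $V$ is a transitive abelian group, so it is its own centraliser in ${\rm Sym}(\Omega)$ and $G=V$.
\end{proof}

\section{\texorpdfstring{$2$}{2}-groups with cyclic centre}\label{s:cyc}

Throughout this section, $(G,\Omega,c)$ is a faithful CM triple and $G$ is a $2$-group with cyclic centre. In particular, $c$ lies in every nontrivial normal subgroup of $G$.

\begin{prop}\label{p:four}
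Suppose $G$ has a normal four-subgroup $V$. Then either there is a nondegenerate type on $\Omega$, or $G = D_8$ is regular.
\end{prop}

\begin{proof}
Write $V = \la t,c\ra$ and set $C = C_G(V)$. Since $V$ is not central, we have $|G:C|=2$. Fix an element $\tau \in G \setminus C$, so $\tau t\tau^{-1} = ct$. There are three cases, depending on how $V$ and $C$ act on $\Omega$.

\vspace{2mm}

\noindent \emph{Case 1. $V$ is not semiregular.}

\vspace{2mm}

Let $\Omega_1$ and $\Omega_2$ be the sets of fixed points of $t$ and $ct$, respectively. These sets are $c$-invariant and disjoint, and $\Omega_2 = \tau\Omega_1$. Their union is nonempty and $G$-invariant, so it is equal to $\Omega$. Fix $\omega \in \Omega_1$ and choose $u \in M$ with values $\pm 1$ on $\Omega_1$ and $0$ on $\Omega_2$, such that $u(\omega)=1$. Then
\[
f = u+\tau(u-2e_\omega)
\]
is a type. Now $t$ fixes the first summand and negates the second, so both summands lie in $\Q Gf$. Therefore $u$ and $u-2e_\omega$ lie in $\Q Gf$, and $f$ is nondegenerate.

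\vspace{2mm}

\noindent \emph{Case 2. $V$ is semiregular, $H \not\leqs C$.}

\vspace{2mm}

If $h \in H \setminus C$, then $c = hth^{-1}t \in \la H,t\ra$. No orbit of $\la t \ra$ is $c$-invariant, because $ct$ has no fixed points. So we can apply Lemma \ref{l:gen} with $L = \la t \ra$.

\vspace{2mm}

\noindent \emph{Case 3. $V$ is semiregular, $H \leqs C$.}

\vspace{2mm}

Here $C$ has two orbits, namely $\Omega_1 = C\alpha$ and $\Omega_2 = \tau\Omega_1$, and we write $M = M(\Omega_1) \oplus M(\Omega_2)$.

Suppose $|\Omega_1|>4$. By applying Lemma \ref{l:central} to $(C,\Omega_1,c)$, we obtain a type $f_1$ on $\Omega_1$ with $\Q Cf_1 = M(\Omega_1)$. Since $t$ has no fixed points, no orbit of $\la ct \ra$ is $c$-invariant, so there is a type $f_2$ on $\Omega_2$ fixed by $ct$. Set $f = f_1+f_2$. Then $tf_2 = -f_2$ and thus $(1+t)f = (1+t)f_1$. As $t$ is central in $C$, we get
\[
\Q Gf \supseteq (1+t)\Q Cf_1 = (1+t)M(\Omega_1).
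\]
On applying $\tau$, we see that $\Q Gf$ contains $(1+ct)M(\Omega_2)$, and hence $f_2$. So it contains $f_1$ as well. It follows that $e_\alpha \in \Q Gf$ and $f$ is nondegenerate.

Now suppose $|\Omega_1|=4$. Then $V$ is regular on $\Omega_1$ and on $\Omega_2$, so its centraliser $C$ induces the same group as $V$ on each of these sets. By faithfulness, $C$ embeds in $V \times V$ and is elementary abelian. The subgroup $C_C(\tau)$ is central in $G$, so it is cyclic and has order $2$. Since $\tau^2 \in C$, the map $x \mapsto x\tau x\tau^{-1}$ is a homomorphism from $C$ to $C_C(\tau)$ with kernel $C_C(\tau)$. Therefore $|C| \leqs 4$ and $C=V$. So $G$ is a nonabelian group of order $8 = |\Omega|$ with a four-subgroup, and we conclude that $G = D_8$ is regular.
\end{proof}

\begin{prop}\label{p:nofour}
If $G$ has no normal four-subgroup, then there is a nondegenerate type on $\Omega$.
\end{prop}

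\begin{proof}
A noncyclic abelian normal subgroup of a $2$-group contains a four-group that is normal in the whole group. So every abelian normal subgroup of $G$ is cyclic. By \cite[Theorem 5.4.10]{Gore}, a $2$-group with this property is cyclic, generalised quaternion, or dihedral or semidihedral of order at least $16$.

If $G$ is cyclic or generalised quaternion, then every nontrivial subgroup contains $c$ and the result follows from Lemma \ref{l:skew}. In the remaining cases $G$ has a cyclic subgroup $\la a \ra$ of index $2$ containing $c$. A subgroup that does not contain $c$ meets $\la a \ra$ trivially, so its order is at most $2$. Thus $|H| \leqs 2$, and Lemma \ref{l:skew} applies again if $|H|=2$.

We are left with the case $H=1$, where we use the notation of Section \ref{ss:reg}. Note that $\zeta$ has order $2r \geqs 8$. Set
\[
y = 1+\zeta+\cdots+\zeta^{r-1} = \frac{2}{1-\zeta}, \qquad
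\lambda = \left\{\begin{array}{ll} 1-\zeta+\zeta^2 & \mbox{if $G$ is dihedral} \\ \zeta & \mbox{if $G$ is semidihedral.} \end{array}\right.
\]
Then $y\lambda$ is equal to $y-2\zeta$ or $y-2$, respectively, so $y\lambda \in Y$ and $f = y(1+\lambda\tau)$ is a type. In the semidihedral case, $\lambda\lambda' = -1$. In the dihedral case, $\lambda\lambda' = (\zeta+\zeta^{-1}-1)^2$, and this is not $1$ because $\zeta+\zeta^{-1} \notin \{0,2\}$. By \eqref{e:unit}, $f$ is nondegenerate.
\end{proof}

Together with Lemma \ref{l:exc}, Propositions \ref{p:odd}, \ref{p:noncyc}, \ref{p:four} and \ref{p:nofour} prove Theorem \ref{t:group}, and hence Theorem \ref{t:main}. Corollary \ref{c:prim} also follows, since a nondegenerate type is primitive and the exceptional fields have no primitive types by Lemma \ref{l:exc}.

\section{Abelian varieties}\label{s:ab}

It remains to prove Theorem \ref{t:albert} and Corollary \ref{c:finite}. Let $A$ be a polarised complex abelian variety, set $V = H_1(A,\Q)$ and let $\psi$ be the Riemann form. If $I$ is the complex structure on $V_\R$, then the \emph{Hodge group} $\Hg(A)$ is the smallest algebraic $\Q$-subgroup of ${\rm Sp}(V,\psi)$ whose real points contain the image of the homomorphism
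\[
h : {\rm U}(1) \to {\rm Sp}(V_\R,\psi), \qquad h(e^{i\vartheta}) = \cos\vartheta+I\sin\vartheta.
\]
The centraliser of $\Hg(A)$ in $\End(V)$ is $\End^0(A)$. We will use the following criterion of Hazama \cite{Haz} and Murty \cite{Mur}.

\begin{thm}\label{t:HM}
A simple complex abelian variety $A$ is stably nondegenerate if and only if $\End^0(A)$ is not of type {\rm III} and $\Hg(A)$ is the full centraliser of $\End^0(A)$ in ${\rm Sp}(V,\psi)$.
\end{thm}

Let $(D,g)$ be admissible, with $D$ not of type III, and define $K$, $d$ and $m$ as in Section \ref{s:intro}. Let $*$ be a positive involution of $D$, set $V = D^m$ and let $\psi$ be a nondegenerate alternating $\Q$-bilinear form on $V$ with $\psi(av,w) = \psi(v,a^*w)$ for all $a \in D$. Let $\bL$ be the centraliser of $D$ in ${\rm Sp}(V,\psi)$ and let $\bL'$ be its derived group. We call $I \in \bL(\R)$ a \emph{positive complex structure} if $I^2=-1$ and $\psi(v,Iv)>0$ for all nonzero $v \in V_\R$. Such an element defines a polarised abelian variety $A_I$ of dimension $g$, up to isogeny, with $D \subseteq \End^0(A_I)$ and $\Hg(A_I) \leqs \bL$. The following facts are standard; see \cite{Shi}, \cite[Sections 4, 5, 7]{Kot} and \cite[Section 2]{Mil}.

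\begin{itemize}
\item[{\rm (A)}] A form $\psi$ as above exists, and every such form admits a positive complex structure.
\item[{\rm (B)}] The group $\bL$ is connected and reductive, and its centraliser in $\End(V)$ is $D$. In types I and II it is the restriction of scalars of a form of a symplectic group, so $\bL = \bL'$ is almost $\Q$-simple.
\item[{\rm (C)}] In type IV, set $n = md$ and let $\bU$ be the $\Q$-torus with rational points $\{y \in K^\times : y\bar{y}=1\}$. Then $\bL_\C$ is a product of copies of ${\rm GL}_n$, and the reduced norm is a surjection $\nu : \bL \to \bU$ with kernel $\bL'$. The group $\bL'$ is trivial if $n=1$ and almost $\Q$-simple if $n \geqs 2$.
\item[{\rm (D)}] In type IV, let $\Omega$ be the set of embeddings of $K$ in $\C$. For $\omega \in \Omega$, let $r_\omega$ be the multiplicity in $(V_\R,I)$ of the simple $(D \otimes_\Q \C)$-module on which $K$ acts through $\omega$. Then $r_\omega+r_{c\omega}=n$. Every family of nonnegative integers satisfying these equations arises from some choice of $\psi$ and $I$.
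\end{itemize}

Suppose $D$ has type IV and let $(G,\Omega,c)$ be the CM triple of $K$. We define the \emph{signature} $s \in M$ of $I$ by $s(\omega) = r_\omega-r_{c\omega}$. By (D), the possible signatures are the integer valued functions $s \in M$ with $|s(\omega)| \leqs n$ and $s(\omega) \equiv n \pmod{2}$ for all $\omega$. In the $n$-dimensional representation of $\bL_\C$ attached to $\omega$, the element $h(z)$ has eigenvalues $z$ and $z^{-1}$ with multiplicities $r_\omega$ and $r_{c\omega}$. Consequently,
\begin{equation}\label{e:noncentral}
\mbox{$h$ is noncentral in $\bL$ if and only if $|s(\omega)|<n$ for some $\omega \in \Omega$,}
\end{equation}
and $\omega(\nu(h(z))) = z^{s(\omega)}$. The rational cocharacter space of $\bU$ is $M$, the subtori defined over $\Q$ correspond to the $\Q G$-submodules of $M$, and $\nu(\Hg(A_I))$ is the smallest such subtorus containing the image of $\nu \circ h$. Therefore
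\begin{equation}\label{e:torus}
\mbox{$\nu(\Hg(A_I)) = \bU$ if and only if $\Q Gs = M$.}
\end{equation}

The next lemma is the usual description of the Hodge group at a very general point of a family. It holds for each of the types I, II and IV.

\begin{lem}\label{l:generic}
Every positive complex structure is $\bL(\R)$-conjugate to a positive complex structure $I$ for which $\Hg(A_I)$ is normal in $\bL$. For such an $I$, if $h$ is noncentral then $\Hg(A_I)$ contains $\bL'$.
\end{lem}

\begin{proof}
Let $h_0$ be the homomorphism attached to the given complex structure and let $X$ be the identity component of the Lie group $\bL(\R)$. For each algebraic $\Q$-subgroup $\bP$ of $\bL$, let $X_{\bP}$ be the set of $x \in X$ such that $xh_0x^{-1}$ takes values in $\bP(\R)$. This is a closed analytic subset of $X$, so it is either equal to $X$ or nowhere dense. There are countably many such subgroups, so by Baire's theorem some $x \in X$ lies in none of the proper subsets $X_{\bP}$.

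Let $I$ be the complex structure corresponding to $h = xh_0x^{-1}$ and set $\bP = \Hg(A_I)$. Then $X_{\bP}=X$, and $\bP$ is the smallest $\Q$-subgroup with this property. Hence $\bP$ is normalised by $\bL(\Q) \cap X$, which is Zariski dense in the connected group $\bL$. So $\bP$ is normal. If $h$ is noncentral, then $[\bP,\bL]$ is a nontrivial connected normal $\Q$-subgroup of $\bL'$ contained in $\bP$, and it is equal to $\bL'$ by (B) and (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:albert}]
First suppose that $A$ is stably nondegenerate of dimension $g$, with $\End^0(A) = D$. Choose a polarisation and take $*$ to be the Rosati involution. By Theorem \ref{t:HM}, $D$ is not of type III and $\Hg(A) = \bL$. Assume $D$ has type IV, so $\Q Gs = M$ by \eqref{e:torus}. If $n=1$ then $s$ is a nondegenerate type and $K$ is not exceptional. If $n=2$ and $K$ is imaginary quadratic, then $s \ne 0$ forces $|s(\omega)|=2$ for both embeddings $\omega$. But then $\Hg(A)$ is central in $\bL$ by \eqref{e:noncentral}, which is impossible since $\bL$ is nonabelian. So none of (i)--(iii) holds.

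For the converse, assume that none of (i)--(iii) holds. It is enough to find $\psi$ and $I$ with $\Hg(A_I) = \bL$. Indeed, (B) then gives $\End^0(A_I) = D$, so $A_I$ is simple and Theorem \ref{t:HM} applies. In types I and II the centre of $\bL$ is finite, so $h$ is noncentral and the result follows from (A) and Lemma \ref{l:generic}.

Now let $D$ have type IV. Conjugation by $\bL(\R)$ does not change the signature. So by (C), \eqref{e:noncentral}, \eqref{e:torus} and Lemma \ref{l:generic}, we need a signature $s$ such that $\Q Gs = M$ and, if $n \geqs 2$, such that $|s(\omega)|<n$ for some $\omega$.

If $n$ is even, we take $s = 2e_\alpha$. This generates $M$, and the second condition holds because either $n \geqs 4$ or $|\Omega|>2$. If $n$ is odd and $K$ is not exceptional, we take $s$ to be a nondegenerate type, which exists by Theorem \ref{t:main}. Finally, suppose $n$ is odd and $K$ is exceptional, so $n \geqs 3$. Here we identify $M$ with $\Lambda$ as in Section \ref{ss:reg}. For $G = \la z,c\ra = C_2 \times C_2$ we take $s = 3+z$, which is a unit since $(3+z)(3-z)=8$. For $G = D_8$ we take $s = (3+\zeta)+(1+\zeta)\tau$, which is a unit by \eqref{e:unit}, since $\lambda = (1+\zeta)/(3+\zeta)$ satisfies $\lambda\lambda' = 1/5$. In both cases the values of $s$ are $\pm 1$ and $\pm 3$, and the value $1$ occurs, as required.
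\end{proof}

We finish with the application to finite fields.

\begin{proof}[Proof of Corollary \ref{c:finite}]
By Theorem \ref{t:main}, $K$ has a nondegenerate CM type $\Phi$. Let $f \in M$ be the corresponding type on $\Omega$. The prime $p$ splits completely in the normal closure $E$ of $K$. Fix a prime $\mathfrak{P}$ of $E$ above $p$ and let $v$ be its valuation, with $v(p)=1$. The ideals $\mathfrak{p}_\omega = \omega^{-1}(\mathfrak{P})$ with $\omega \in \Omega$ are the $2g$ distinct primes of $K$ above $p$, and $\bar{\mathfrak{p}}_\omega = \mathfrak{p}_{c\omega}$. So $\mathfrak{a} = \prod_{\omega \in \Phi}\mathfrak{p}_\omega$ satisfies $\mathfrak{a}\bar{\mathfrak{a}} = (p)$. Choose $k \geqs 1$ and $b \in K$ with $\mathfrak{a}^k = (b)$, and set
\[
\pi = p^kb/\bar{b}, \qquad q = p^{2k}, \qquad \gamma = \pi/\bar{\pi}.
\]
Then $(\pi) = \mathfrak{a}^{2k}$ and $\pi\bar{\pi} = q$, so $\pi$ is a Weil $q$-number. Moreover, $v(\omega(\gamma)) = 2kf(\omega)$ for all $\omega \in \Omega$.

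Suppose that $\prod_{\omega \in \Phi}\omega(\gamma)^{n_\omega} = 1$ for some integers $n_\omega$. On applying $x \in G$ and taking valuations, we obtain $\sum_{\omega \in \Phi}n_\omega f(x\omega) = 0$. Thus $\sum_{\omega \in \Phi}n_\omega e_\omega$ is orthogonal to $\Q Gf = M$, and every $n_\omega$ is zero. In other words, the $g$ numbers $\omega(\gamma)$ with $\omega \in \Phi$ are multiplicatively independent. The other conjugates of $\gamma$ are their inverses, so for each $j \geqs 1$ the $2g$ numbers $\omega(\gamma^j)$ with $\omega \in \Omega$ are distinct. Since $\gamma^j = \pi^{2j}/q^j$, we deduce that $\Q(\pi^j) = K$ for all $j \geqs 1$.

By the Honda--Tate theorem \cite{Tat}, $\pi$ is the Frobenius of a simple abelian variety $A$ over $\mathbb{F}_q$. The algebra $\End^0(A)$ is a central division algebra over $\Q(\pi) = K$, with $2\dim A = [\End^0(A):K]^{1/2}[K:\Q]$. It is split away from $p$, and its invariant at $\mathfrak{p}_\omega$ is $v(\omega(\pi))/v(q)$ modulo $1$. These ratios are $0$ or $1$, so $\End^0(A) = K$, $\dim A = g$ and $A$ is ordinary. The same argument applies to each $\pi^j$, so $A$ is absolutely simple. Its angle rank is $g$ by the independence established above.
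\end{proof}

\end{document}
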